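\documentclass[aps,prd,nofootinbib,tightenlines,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\def\H{{\cal H}}
\def\V{{\cal V}}
\def\D{{\cal D}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\proof{\noindent{\em Proof.} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{Continuum Limits of Loop Quantum Cosmology and the Fate of the Bounce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loop quantum cosmology depends on a lattice spacing, and its solvable model has been argued to have no limit when this spacing is removed. Corichi, Vuka\v sinac and Zapata asked whether a Wilsonian continuum limit exists nevertheless. We answer this question for a class of factor orderings that contains the solvable model. With the scalar field as clock, the limit exists and is the Wheeler-DeWitt theory, so the bounce is lost. With the clock of a perfect fluid, $-1\le w<1$, decimation alone fails, but a unitary limit exists after a logarithmic renormalization of the scalar field. It consists of countably many copies of the Wheeler-DeWitt theory joined at zero volume, and all its states of positive energy re-expand. For these states the convergence in norm is uniform over all times if and only if $w>-1/3$. The number of bounces follows an explicit law that does not depend on the ordering.
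\end{abstract}

\maketitle

\section{Introduction}

Loop quantum cosmology (LQC) replaces the Wheeler-DeWitt (WDW) equation of a homogeneous universe by a difference equation in the volume. The step is set by a length $\lambda$, which also fixes the density at which the big bang turns into a bounce. It is natural to ask what remains when $\lambda$ is removed. For polymer quantum mechanics \cite{AFW}, which has the same kinematics, Corichi, Vuka\v sinac and Zapata gave a Wilsonian answer \cite{CVZ1}. They related different scales by decimation, renormalized the inner product, and recovered the Schr\"odinger theory of the oscillator.

In cosmology the situation has been less clear. A Taylor expansion of the difference equation gives the WDW equation \cite{ABL}. However, Ashtekar, Corichi and Singh showed in a solvable model (sLQC) that the two theories give close expectation values only on finite intervals of scalar field time, and they concluded that sLQC has no continuum limit \cite{ACS}. The note \cite{CVZ3} proposed to reconsider this conclusion with the method of \cite{CVZ1}. It left open the construction of the limiting Hilbert space, observables and dynamics. Later work treated the limit of the effective classical equations \cite{CV}, the bounce as a scattering process at fixed $\lambda$ \cite{KP}, and coarse graining in the number of cells \cite{BW}.

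A second body of work concerns the WDW theory itself, where singularity resolution depends on the clock \cite{GD,GM}. With a fluid clock and a massless scalar, the WDW Hamiltonian contains an attractive inverse square potential and needs a boundary condition at zero volume. Gryb and Th\'ebault suggested, by analogy with the Efimov effect, that this condition reflects microscopic physics \cite{GT}. At a fixed coupling, a regulated inverse square potential is known to run through its boundary conditions in a limit cycle \cite{Beane,BC}. Its polymer version was studied numerically in \cite{KLZ}. In cosmology the coupling is the operator $p_\phi^2$, whose spectrum is continuous. The cycles then have a continuum of periods, and no choice of a sequence of cutoffs stops them all.

In this paper we construct the quantum continuum limit for both kinds of clock. Theorem \ref{scalar} treats the scalar clock and answers the question of \cite{CVZ3}. Our main results concern the fluid clock and, to our knowledge, are new. Theorem \ref{fluid} constructs a unitary limit, Theorem \ref{uniform} determines exactly when the convergence is uniform in time, and Theorem \ref{law} describes the bounce that survives. Section II fixes the notion of convergence. Section III introduces the lattice theories and treats the scalar clock, and Section IV treats the fluid clock. We end with a discussion.

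\section{Scales, coarse graining and convergence}

We adapt the framework of \cite{CVZ1} to the half line of volumes $v>0$. A parameter $\sigma\in[0,1]$ will label the clock. The limit $a\to0$ is taken through all $a\in(0,1)$, so it includes the dyadic scales of \cite{CVZ1}.

\begin{definition}[Scale]
The scale $a$ has vertices $v_n=an$ and cells $[v_n,v_{n+1})$, $n\ge1$. Its Hilbert space $\V_a$ consists of the sequences with
$$\|\psi\|^2=\sum_{n\ge1}a\,v_n^{2\sigma-1}|\psi_n|^2<\infty .$$
The shadow of a function $f$ is the sequence $f_a=(f(v_n))_{n\geq1}$.
\end{definition}

Decimation restricts a wave function to every second vertex, so it maps $f_a$ to $f_{2a}$. The factor $a$ in the norm is the renormalization of the inner product. The shadows of $f\in C_c^\infty(0,\infty)$ thus form compatible sequences, and their norms converge as Riemann sums. Completing this space of sequences gives
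$$\V=L^2\big((0,\infty),v^{2\sigma-1}dv\big),$$
the analogue of the physical Hilbert space of \cite{CVZ1}. We embed $\V_a$ isometrically in $\V$ by
$$(E_a\psi)(v)=(v_n/v)^{\sigma-1/2}\psi_n\quad\text{for }v\in[v_n,v_{n+1}),$$
with $E_a\psi=0$ on $(0,a)$. Then $E_af_a\to f$ for $f\in C_c^\infty$. If $\sigma>0$, dominated convergence gives the same for every bounded continuous $f$ of bounded support.

\begin{definition}[Continuum limit]\label{conv}
Let $I_a:\H_a\to\H$ be isometries. We write $\psi_a\to\Psi$ if $I_a\psi_a\to\Psi$ in norm. For uniformly bounded operators we write $A_a\to A$ if $I_aA_aI_a^*\to A$ strongly. For self-adjoint operators, $H_a\to H$ means that the resolvents converge in this sense.
\end{definition}

Products of convergent bounded operators converge. Hence convergence of the dynamics and of the observables implies convergence of all their multi-time correlation functions. We will use the following form of a standard criterion.

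\begin{lemma}\label{core}
Let $H_a$ and $H$ be self-adjoint, and let $\D$ be a core for $H$. Suppose that for each $\Psi\in\D$ there are $\psi_a$ in the domain of $H_a$ with $\psi_a\to\Psi$ and $H_a\psi_a\to H\Psi$. Then $f(H_a)\to f(H)$ for all bounded continuous $f$. Moreover, any $\psi_a\to\Psi\in\H$ satisfies $e^{-itH_a}\psi_a\to e^{-itH}\Psi$, uniformly on bounded intervals of $t$.
\end{lemma}

\proof
The projections $I_aI_a^*$ tend to $1$ on $\D$, hence strongly. Let $\tilde H_a=I_aH_aI_a^*$. For $\Psi\in\D$ and nonreal $z$,
$$(\tilde H_a-z)^{-1}(H-z)\Psi-\Psi=(\tilde H_a-z)^{-1}\big[(H-z)\Psi-I_a(H_a-z)\psi_a\big]+I_a\psi_a-\Psi\to0 .$$
Since $(H-z)\D$ is dense, $\tilde H_a\to H$ in the strong resolvent sense. This gives the claim about $f$ \cite[Thm.~VIII.20]{RS}. For $\Psi\in\D$ the norms $\|H_a\psi_a\|$ stay bounded, so the orbits are equicontinuous in $t$ and converge locally uniformly. Density extends this to all $\Psi$.
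\qed

\section{Loop Quantum Cosmology}

\subsection{The lattice theories}

Consider the flat FRW model with a massless scalar $\phi$, in units $\hbar=12\pi G=1$. We write $k$ for $p_\phi$, $v$ for the variable $\nu$ of \cite{ACS,CVZ3}, and $a=4\lambda$. The constraint is $\Theta=k^2$, where for $n\ge1$, with $\psi_0=0$,
\begin{equation}\label{Theta}
(\Theta\psi)_n=-n\big[\alpha_n(\psi_{n+1}-\psi_n)-\alpha_{n-1}(\psi_n-\psi_{n-1})\big]+\beta_n\psi_n .
\end{equation}
In sLQC, $\alpha_n=n+\frac12$ and $\beta_n=0$.\footnote{The central coefficient printed as $-4\nu$ in the difference equation of \cite{CVZ3} should be $-2\nu$, as follows from the operator ordering given there.} We allow any real coefficients, independent of $a$, with
\begin{equation}\label{class}
\alpha_n>0,\qquad \alpha_n=n+\tfrac12+O(1/n),\qquad\beta_n=O(1/n).
\end{equation}
This covers inverse volume corrections that replace the prefactor $n$ by a positive $G_n=n+{\rm const}/n+O(n^{-2})$. Indeed, the substitution $\psi_n\to(G_n/n)^{1/2}\psi_n$ restores (\ref{Theta}) and (\ref{class}).

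Put $D=v\partial_v$. Taylor's theorem gives, for smooth $f$ and $v=v_n$ with $n\ge2$,
\begin{align}
\Theta f_a&=-D^2f-\frac{a^2}{12}\big(v^2f^{(4)}+2vf'''\big)+R,\label{taylor}\\
|R|&\le C\Big(a^4v^2[f^{(6)}]+a^4v[f^{(5)}]+a[f']+\frac av[f]\Big).\nonumber
\end{align}
Here $[g]$ is the maximum of $|g|$ on $[v-a,v+a]$. The last two terms come from the errors in (\ref{class}). Near $v=0$ this expansion is of no use, and we need the exact solutions instead.

\begin{lemma}\label{asym}
For real $k\ne0$, let $e$ solve $\Theta e=k^2e$ with $e_0=0$, $e_1=1$, and let $\pi_n=\alpha_n(e_{n+1}-e_n)$. There is a continuous function $c(k)\ne0$ such that, locally uniformly in $k\neq0$,
$$e_n=c\,n^{ik}+\bar c\,n^{-ik}+O(1/n),\qquad \pi_n=ik\big(c\,n^{ik}-\bar c\,n^{-ik}\big)+O(1/n).$$
\end{lemma}

\proof
The equation reads
$$e_{n+1}=e_n+\frac{\pi_n}{\alpha_n},\qquad \pi_{n+1}=\pi_n+\frac{\beta_{n+1}-k^2}{n+1}\,e_{n+1}.$$
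So $X_n=(e_n,\pi_n)^T$ satisfies $X_{n+1}=T_nX_n$, with
$$\det T_n=1,\qquad T_n=1+\frac Kn+O(n^{-2}),\qquad K=\begin{pmatrix}0&1\\-k^2&0\end{pmatrix}.$$
The matrices $n^{\pm K}$ are bounded, because $K$ has eigenvalues $\pm ik$. Hence $Y_n=n^{-K}X_n$ satisfies $Y_{n+1}=(1+O(n^{-2}))Y_n$, where each factor has determinant one. The infinite product converges, locally uniformly in $k$, to an invertible matrix. Thus $Y_n=Y+O(1/n)$ with $Y$ real, nonzero and continuous in $k$. The claim is the identity $X_n=n^KY+O(1/n)$.
\qed

Define the phase $S(k)=c(k)/\bar c(k)$ and put $\ell=\ln(1/a)$. In terms of $v=an$, the lemma says that
\begin{equation}\label{cycle}
\frac{a^{-ik}}{\bar c(k)}\,e_n=e^{2ik\ell}S(k)\,v^{ik}+v^{-ik}+O(a/v).
\end{equation}
For sLQC the corresponding phase shift is known explicitly \cite{KP}. We will not need its value.

\subsection{The scalar field as clock}

Take $\sigma=0$, $\H_a=\V_a$, $\H=\V$ and $I_a=E_a$. The operator $\Theta$ is a Jacobi matrix, and $e\notin\V_a$ by Lemma \ref{asym}. By Weyl's alternative \cite{Teschl}, $\Theta$ is essentially self-adjoint on finite sequences. Physical states evolve with $e^{i\phi|\Theta|^{1/2}}$. In the WDW theory $\Theta$ is replaced by $\underline\Theta=-D^2$.

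The construction in \cite{CVZ1} proceeds through limits of decimated eigenvectors. By (\ref{cycle}), such limits exist along dyadic scales only when $2^{2ik}=1$, whatever the normalization. The dynamics converges nevertheless.

\begin{theorem}\label{scalar}
{\rm(a)} $\Theta\to\underline\Theta$, and $f(v)\to f(v)$ for bounded continuous $f$. If $\psi_a\to\Psi$, the lattice solutions converge to the WDW solution, uniformly on bounded intervals of $\phi$.

{\rm(b)} Let $\psi_a$ be unit vectors with $\langle p_\phi^2\rangle$ bounded and with tight distributions of $\ln v$ at $\phi=0$. Then every sequence $a\to0$ has a subsequence along which $\psi_a$ converges, so that {\rm(a)} applies.

{\rm(c)} For every $a$, the supremum over $\phi\in\R$ of the distance between a lattice solution and a WDW solution $\Psi$ is at least $\|\Psi\|/\sqrt2$.
\end{theorem}

\proof
(a) In the variable $y=\ln v$ we have $\underline\Theta=-\partial_y^2$, so $C_c^\infty$ is a core. On it, (\ref{taylor}) gives $\Theta f_a\to\underline\Theta f$, and Lemma \ref{core} applies. The evolution is a bounded continuous function of $\Theta$. Equicontinuity in $\phi$ follows from $\||\Theta|^{1/2}f_a\|^2\le\|f_a\|\,\|\Theta f_a\|$. The claim about $f(v)$ follows by dominated convergence.

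(b) Summation by parts gives
$$\sum_n\alpha_n|\psi_{n+1}-\psi_n|^2\le\langle p_\phi^2\rangle+\sup_n|\beta_n| .$$
On a compact interval of $(0,\infty)$ we have $\alpha_n\ge{\rm const}/a$. The piecewise linear interpolants of $\psi_a$ are therefore bounded in the Sobolev space $H^1$ of that interval, and they differ from $E_a\psi_a$ by $O(a)$ in $L^2$. Rellich's theorem gives a locally convergent subsequence. Tightness makes it converge in $\V$.

(c) The WDW solution is a sum of two orthogonal waves that move rigidly in $y$ in opposite directions. One of them has norm at least $\|\Psi\|/\sqrt2$. In one direction of time it enters the region $v<a$, where $E_a\psi_a$ vanishes.
\qed

Part (b) makes no reference to decimation. Any coarse graining prescription that keeps $p_\phi$ and the volume under control in this sense leads to the WDW theory. Part (c) is the norm version of the obstruction found in \cite{ACS}.

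\section{The limit with a fluid clock}

Now add a perfect fluid with equation of state $w\in[-1,1)$, and put $\sigma=(1-w)/2\in(0,1]$. The constraint becomes $\Theta-k^2=\varepsilon v^{2\sigma}$, where the constant $\varepsilon$ measures the amount of fluid. Evolution in the time $t$ conjugate to $\varepsilon$ is generated by
$$H_a=v^{-2\sigma}(\Theta-k^2)\qquad\text{on}\qquad\H_a=\V_a\otimes L^2(\R,d\phi),\qquad k=-i\partial_\phi .$$
The orientation of $t$ is a convention. The case $w=0$ is dust time \cite{HP}. The case $w=-1$ is unimodular time \cite{CG}, which adds no matter and only treats the cosmological constant as a constant of integration. For each $k\ne0$, Weyl's alternative again gives essential self-adjointness, and $H_a$ denotes the direct integral over $k$.

The corresponding WDW operator is $\underline H=-v^{-2\sigma}(D^2+k^2)$. With $x=v^\sigma/\sigma$ and $\mu=k/\sigma$, multiplication by $v^{\sigma/2}$ maps $\V$ unitarily onto $L^2(dx)$ and turns $\underline H$ into
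$$-\partial_x^2-\frac{\mu^2+\frac14}{x^2}.$$
Let $\chi$ be a smooth function that equals $1$ near $v=0$ and vanishes for large $v$. For $k\neq 0$ the self-adjoint extensions $\underline H(k,\zeta)$ are labeled by $|\zeta|=1$ \cite{Case,DR}. A core for $\underline H(k,\zeta)$ is spanned by $C_c^\infty$ and the function
$$\chi(v)\big(\zeta v^{ik}+v^{-ik}\big).$$

\subsection{Construction of the limit}

Equation (\ref{cycle}) suggests that the lattice imposes $\zeta=e^{2ik\ell}S(k)$, which has no limit. The offending factor is the inverse of $\tau=e^{-2ik\ell}$, the translation of $\phi$ by $2\ell$. In other words, the scalar field moves by a divergent amount during each bounce. We subtract this amount and keep a record of how often it occurred. The map that does so is a version of the unfolding operator of homogenization theory \cite{CDG}.

\begin{definition}[Unfolding]
Let $\H=\V\otimes L^2(\R,d\phi)\otimes\ell^2(\Z)$, with basis $\delta_M$ in the last factor. We call the $M$-th component the sheet $M$. Set $I_a=E_a\otimes Q_a$, where $Q_a$ is the isometry
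$$(Q_ag)_M(\phi)=1_{[-\ell,\ell)}(\phi)\;g(\phi+2M\ell).$$
\end{definition}

On the lattice side, $M$ is the integer nearest to $\phi/2\ell$, and the renormalized field is $\phi_{\rm ren}=\phi-2M\ell$. For every fixed $g\in L^2$, also when it is vector valued,
\begin{equation}\label{unfold}
Q_a\tau^Mg\to g\otimes\delta_M .
\end{equation}
This holds because the component of $Q_a\tau^Mg$ on sheet $M$ tends to $g$, and $Q_a$ preserves norms.

To define the limiting Hamiltonian, pass to the Fourier series $\tilde\Psi(\theta)=\sum_Me^{-iM\theta}\Psi_M$ and set
\begin{equation}\label{H}
H=\int^\oplus\underline H\big(k,e^{i\theta}S(k)\big)\,dk\,\frac{d\theta}{2\pi}.
\end{equation}
The fibers depend continuously on $(k,\theta)$ for $k\neq0$, in the strong resolvent sense, by Lemma \ref{core} with $I_a=1$. So $H$ is self-adjoint. It acts as the WDW operator on every sheet. If $\Psi_M\sim A_Mv^{ik}+B_Mv^{-ik}$ as $v\to0$, its boundary condition is
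\begin{equation}\label{glue}
A_{M-1}=S(k)\,B_M .
\end{equation}
A wave that reaches zero volume on one sheet therefore emerges on the next.

\begin{theorem}\label{fluid}
Let $-1\le w<1$ and assume {\rm(\ref{class})}.

{\rm(a)} $H_a\to H$. In particular, $\psi_a\to\Psi$ implies $e^{-itH_a}\psi_a\to e^{-itH}\Psi$, uniformly on bounded intervals of $t$.

{\rm(b)} Bounded continuous functions of any one of $v$, $k$, $\phi_{\rm ren}$, $M$ converge to the same functions of $v$, $k$, $\phi$, $M$ on $\H$. Hence all their multi-time correlation functions converge.

{\rm(c)} Up to unitary equivalence, the system $(H,v,k,M)$ does not depend on $\alpha_n,\beta_n$.
\end{theorem}

\proof
(a) Let $\D$ be spanned by the vectors
$$\text{(i)}\ \ f(v)\,g(k)\,\delta_M,\qquad\text{(ii)}\ \ \chi(v)\,g(k)\big(S(k)v^{ik}\delta_{M-1}+v^{-ik}\delta_M\big),$$
with $f\in C_c^\infty(0,\infty)$, $g\in C_c(\R\setminus\{0\})$ and $M\in\Z$. In the $\theta$ representation, each is $g(k)e^{-iM\theta}$ times an element of the core of the fiber.

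We first check that $\D$ is a core. Let $\Phi$ be orthogonal to $(H+i)\D$. Let $b$ be either some $f\in C_c^\infty$ or the boundary function $\chi\cdot(e^{i\theta}Sv^{ik}+v^{-ik})$. The locally integrable function $\langle\tilde\Phi(k,\theta),(\underline H+i)b\rangle$ is annihilated by all $g(k)e^{-iM\theta}$, so it vanishes almost everywhere. Taking $f$ in a countable dense set, we get $\tilde\Phi(k,\theta)=0$ almost everywhere. The same argument applies to $H-i$.

For a vector of type (i), take $\psi_a=\tau^Mg\,f_a$. By (\ref{taylor}) and (\ref{unfold}), $\psi_a\to\Psi$ and $H_a\psi_a\to H\Psi$.

For a vector of type (ii), take
$$\psi_a=\tau^Mg(k)\,\frac{a^{-ik}}{\bar c(k)}\,\chi(v_n)\,e_n(k).$$
Put $h=\tau^{-1}Sv^{ik}+v^{-ik}$. By (\ref{cycle}), $\psi_a$ is the shadow of $\tau^Mg\chi h$ up to an error $O(a/v)$. This error is bounded, has bounded support and tends to zero pointwise. Since $\sigma>0$, the weight $v^{2\sigma-1}$ is integrable at zero, so the error tends to zero in norm. Applying (\ref{unfold}) to the two terms of $h$ gives $\psi_a\to\Psi$.

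Next let $d_n=\chi(v_{n+1})-\chi(v_n)$. Since $e$ is an exact solution,
$$\big((\Theta-k^2)(\chi_ae)\big)_n=-n(\alpha_nd_n-\alpha_{n-1}d_{n-1})\,e_n-n\,(d_n\pi_n+d_{n-1}\pi_{n-1}).$$
For small $a$ the right side vanishes outside a fixed compact interval of $(0,\infty)$. Multiply it by $a^{-ik}/\bar c$. By Lemma \ref{asym}, the result is
$$-(D^2\chi)\,h-2(D\chi)(Dh)+O(a)=-(D^2+k^2)(\chi h)+O(a),$$
uniformly on that interval and on the support of $g$. Thus (\ref{unfold}) gives $H_a\psi_a\to H\Psi$, and Lemma \ref{core} proves (a).

(b) The map $I_a$ intertwines the functions of $\phi_{\rm ren}$ and $M$ exactly. Functions of $v$ and of $k$ commute with $\tau$, so their convergence on vectors of type (i) follows from (\ref{unfold}). These vectors span a dense set.

(c) The unitary map $\Psi_M\mapsto S(k)^M\Psi_M$ commutes with $v$, $k$ and $M$. It turns (\ref{glue}) into $A_{M-1}=B_M$.
\qed

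A state on a single sheet has a uniform distribution in $\theta$. Its correlation functions of $v$ and $k$ are therefore the average of the WDW correlation functions over all self-adjoint extensions, with the Haar measure on $\zeta$. This average, and no single extension, is what LQC selects.

The construction extends to a self-interacting field in unimodular time. There a scalar potential $U$, suitably normalized, changes the Hamiltonian to $H_a-U(\phi)$.

\begin{corollary}
Let $w=-1$, and let $U$ be real, bounded and uniformly continuous. Then $H_a-U$ converges as $a\to0$, with the above maps $I_a$, if and only if $U$ has limits at $\pm\infty$. The limit is $H-\bigoplus_MU_M$, where $U_0=U$ and $U_M=U(\pm\infty)$ for $\pm M>0$.
\end{corollary}

\proof
By the Arzel\`a-Ascoli theorem, every sequence $a\to0$ has a subsequence along which $U(\cdot+2M\ell)$ tends locally uniformly to some $U_M$, for each $M$. A bounded perturbation leaves $\D$ a core, so Lemma \ref{core} gives the limit $H-\bigoplus U_M$ along this subsequence. If $U$ has limits at $\pm\infty$, the $U_M$ are the stated functions for every subsequence. Conversely, if the full limit exists, $U_{\pm1}(0)$ is the same for every subsequence. Hence $U(\pm2\ell)$ converges as $\ell\to\infty$.
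\qed

\subsection{Convergence for all times}

We return to $U=0$. Let $\H_+$ be the spectral subspace $H>0$, on which the fluid has positive energy.

We use the following known facts \cite{DR}. On $(0,\infty)$ the spectrum of $\underline H(k,\zeta)$ is purely absolutely continuous. Its wave operators relative to the Dirichlet Laplacian in $x$ exist and are complete. At energy $p^2$, its scattering matrix $s(p)$ is the ratio of the coefficients of $e^{ipx}$ and $e^{-ipx}$ in the eigenfunction at large $x$.

We combine these facts with the large time form of the free evolution \cite[Thm.~IX.31]{RS}, and integrate over $(k,\theta)$ by dominated convergence. This gives unitary maps $\Psi\mapsto\Phi^\pm$ from $\H_+$ onto $L^2(\R_+,dp)\otimes L^2(d\phi)\otimes\ell^2(\Z)$. They send $H$ to $p^2$, satisfy $\Phi^+=s\,\Phi^-$, and
\begin{equation}\label{scat}
\|e^{-itH}\Psi-W_t\Phi^\pm\|\to0\quad(t\to\pm\infty),\qquad
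W_t\Phi=\frac{v^{-\sigma/2}e^{ix^2/4t}}{\sqrt{2it}}\;\Phi\Big(\frac{x}{2|t|}\Big).
\end{equation}
Each $W_t$ is unitary. We write $\psi_a(t)=e^{-itH_a}\psi_a$ and $\Psi(t)=e^{-itH}\Psi$.

\begin{theorem}\label{uniform}
Let $0\ne\Psi\in\H_+$ and $\psi_a\to\Psi$, and put
$$\Delta_a=\sup_{t\in\R}\|I_a\psi_a(t)-\Psi(t)\| .$$
If $-1/3<w<1$, then $\Delta_a\to0$. If $-1\le w\le-1/3$, then $\liminf_{a\to0}\Delta_a>0$.
\end{theorem}

\proof
Put $\gamma=2/\sigma-2\ge0$, so that $w>-1/3$ is equivalent to $\gamma>1$. We treat $t\ge0$. Negative times are handled in the same way, with $\Phi^-$ in place of $\Phi^+$.

{\em Step 1: approximate solutions.} Let $J$ be an open interval with compact closure in $(0,\infty)$. Call $\Phi$ regular on $J$ if it is a finite sum of terms $\varphi(p)g(k)\delta_M$, with $\varphi\in C_c^\infty(J)$ and $g\in C_c$. Let $u(t)=W_t\Phi$. Let $u_a(t)\in\H_a$ be obtained from $u(t)$ by taking shadows and replacing each $\delta_M$ by $\tau^M$. We claim that
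\begin{equation}\label{A}
\sup_{t\ge1}\|I_au_a(t)-u(t)\|\to0\qquad(a\to0),
\end{equation}
and that for $t\ge1$ and small $a$,
\begin{equation}\label{B}
(i\partial_t-H_a)u_a=a^2t^{-\gamma}\,G\,u_a+r_a,\qquad
\|r_a\|\le C\big[t^{-2}+a^2t^{-\gamma}(t^{-1}+a^2)\big].
\end{equation}
Here $G$ is multiplication by $\frac1{12}p^4(2\sigma p)^{-\gamma}$, with $p=x/2t$. The constant $C$ depends on $\Phi$ but not on $a$ or $t$.

It suffices to treat one term, so let $u=W_t\varphi$, with $k$ in a bounded set. On the support of $u$, $v^\sigma=2\sigma pt$ is comparable to $t$, and $|u|\le C/t$. A $v$-derivative of the exponential produces the factor $ipv^{\sigma-1}$. A derivative of any other factor costs $O(1/v)=O(t^{-1}v^{\sigma-1})$. Hence
\begin{equation}\label{der}
\partial_v^ju=(ipv^{\sigma-1})^ju+O\big(t^{-2}v^{j(\sigma-1)}\big),\qquad v^{2\sigma-2}=(2\sigma pt)^{-\gamma}.
\end{equation}
The cells that meet or adjoin the support have total weight $O(t^2)$. A pointwise bound $m/t$ on these cells therefore gives a bound $Cm$ in norm.

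Since $\sigma\le1$, (\ref{der}) gives $|E_au_a-u|\le Ca/t$. Together with (\ref{unfold}), this proves (\ref{A}).

Direct differentiation gives
$$(i\partial_t-\underline H)u=\frac1{4t^2}\,W_t\varphi''+\frac{\mu^2+\frac14}{x^2}\,u=O(t^{-3}).$$
Now multiply (\ref{taylor}) by $v^{-2\sigma}$ and use (\ref{der}). The fourth derivative contributes
$$\frac{a^2}{12}v^{2-2\sigma}u^{(4)}=a^2t^{-\gamma}Gu+O(a^2t^{-\gamma-2}).$$
The third derivative contributes $O(a^2t^{-\gamma-2})$. The first two terms of $R$ contribute $O(a^4t^{-2\gamma-1})$, and the last two contribute $O(t^{-3})$. These pointwise bounds prove (\ref{B}).

{\em Step 2: $\gamma>1$.} Given $\epsilon>0$, choose a regular $\Phi$ with $\|\Phi-\Phi^+\|<\epsilon$. By (\ref{scat}) and (\ref{B}), there is a $T$ such that $\|\Psi(t)-u(t)\|<2\epsilon$ for $t\ge T$ and
$$\int_T^\infty\|(i\partial_t-H_a)u_a\|\,dt<\epsilon\qquad\text{for all small }a .$$
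On $[0,T]$ the convergence is uniform by Theorem \ref{fluid}. For $t\ge T$, Duhamel's formula and (\ref{A}) give
$$\|\psi_a(t)-u_a(t)\|\le\|\psi_a(T)-u_a(T)\|+\epsilon\le3\epsilon+o(1).$$
Thus $\|I_a\psi_a(t)-\Psi(t)\|\le5\epsilon+o(1)$, uniformly in $t\ge T$. This proves $\Delta_a\to0$.

{\em Step 3: $\gamma\le1$.} Suppose that $\Delta_a\to0$ along some sequence. For $f\in C_c^\infty(0,\infty)$, the operator $f(H)$ is an integral of $e^{-isH}$ against an $L^1$ function of $s$, and likewise for $H_a$. So the pair $f(H_a)\psi_a$, $f(H)\Psi$ also converges uniformly in time. We may therefore assume that $\Phi^+$ is supported in some $J$, and that $\|\Psi\|=\|\psi_a\|=1$.

On $J$ we have $0<G_-\le G\le G_+$. Choose $\epsilon<1/3$ so small that
$$G_-(1-3\epsilon)^2-3\epsilon(1+3\epsilon)G_+\ge G_-/2,$$
and choose $\Phi$ regular on $J$ with $\|\Phi-\Phi^+\|<\epsilon$. By (\ref{scat}), (\ref{A}) and our assumption, there is a $T$ such that $\|\psi_a(t)-u_a(t)\|\le3\epsilon$ for $t\ge T$ and all small $a$ in the sequence. It follows that ${\rm Re}\,\langle\psi_a(t),Gu_a(t)\rangle\ge G_-/2$. Then (\ref{B}) gives
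$${\rm Re}\;i\frac{d}{dt}\langle\psi_a(t),u_a(t)\rangle={\rm Re}\,\langle\psi_a(t),(i\partial_t-H_a)u_a(t)\rangle\ge a^2t^{-\gamma}\Big(\frac{G_-}2-\frac Ct-Ca^2\Big)-\frac C{t^2}.$$
Fix such an $a$ with $Ca^2<G_-/4$. Since $\gamma\le1$, the integral of the right side over $[T,\infty)$ is $+\infty$. But $|\langle\psi_a(t),u_a(t)\rangle|\le1+3\epsilon$, which is a contradiction.
\qed

The threshold is that of the strong energy condition. Below it, the failure arises at late times: the Hubble rate decays too slowly for the lattice correction to the phase to be integrable in $t$.

\subsection{The bounce in the continuum}

By (\ref{scat}), every state in $\H_+$ comes from large volume and returns to large volume. It also stays away from zero volume in the following sense.

\begin{corollary}\label{nosing}
For $\Psi\in\H_+$,
$$\lim_{\delta\to0}\ \sup_{t\in\R}\|1_{v<\delta}\Psi(t)\|=0 .$$
If $w>-1/3$ and $\psi_a\to\Psi$, then also
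$$\lim_{\delta\to0}\ \limsup_{a\to0}\ \sup_{t\in\R}\|1_{v<\delta}\psi_a(t)\|=0 .$$
\end{corollary}

\proof
By (\ref{scat}), $\|1_{v<1}\Psi(t)\|\to0$ as $|t|\to\infty$. On a closed bounded time interval the orbit is compact, and $1_{v<\delta}\to0$ uniformly on compact sets. The second claim follows from Theorem \ref{uniform}.
\qed

Since $k$ is conserved, the scalar density $k^2/2v^2$ (in suitable units) is then bounded in probability, uniformly in time. For $w>-1/3$ this bound is also uniform as the cutoff is removed, although the critical density of LQC diverges.

By (\ref{glue}), each passage through zero volume moves the state by one sheet, in a direction fixed by the sign of $k$. The final value of $|M|$ therefore counts the bounces.

\begin{theorem}\label{law}
Let the incoming state be $\Phi^-=\Phi(p,k)\,\delta_0$. At given $(p,k)$, the outgoing state lies on the sheets $M=-N\,{\rm sgn}\,k$, $N\ge0$, with probabilities
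$$P_0=r,\qquad P_N=(1-r)^2\,r^{N-1}\quad(N\ge1),\qquad r=\exp\Big(-\frac{4\pi|k|}{1-w}\Big).$$
These do not depend on the energy or on $\alpha_n,\beta_n$, and the mean of $N$ is exactly one.
\end{theorem}

\proof
The small argument behavior of the Bessel functions shows that the eigenfunction of $\underline H(k,\zeta)$ at energy $p^2$ is
$$\xi J_{i\mu}(px)+J_{-i\mu}(px),\qquad\xi=\zeta\,\Big(\frac{2\sigma}p\Big)^{2i\mu}\frac{\Gamma(1+i\mu)}{\Gamma(1-i\mu)} .$$
In (\ref{H}), $\xi$ is $e^{i\theta}$ times a phase independent of $\theta$. For large $z$ we have $J_\nu(z)\sim\sqrt{2/\pi z}\,\cos(z-\nu\pi/2-\pi/4)$. With $q=e^{-\pi\mu}$, this gives
$$s=-i\,\frac{\xi+q}{1+q\xi}.$$
For $k>0$ we have $q<1$, and
$$is=q+(1-q^2)\sum_{N\ge1}(-q)^{N-1}\xi^N .$$
The term $\xi^N$ moves sheet $0$ to sheet $-N$. Squaring its coefficient gives $P_N$, with $r=q^2$. The case $k<0$ follows because $s$ is invariant under $(\xi,q)\mapsto(\xi^{-1},q^{-1})$. Finally, $\sum_NNP_N=(1-r)^2/(1-r)^2=1$.
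\qed

For large $|p_\phi|$ there is a single bounce with probability exponentially close to one. The theorem also shows that the extra sheets are needed.

\begin{corollary}\label{fail}
With a fluid clock, decimation without unfolding has no unitary limit. There are $\Psi'\in\V\otimes L^2(d\phi)$ and $t\in\R$ such that $E_ae^{-itH_a}E_a^*\Psi'$ does not converge in norm along any sequence $a\to0$.
\end{corollary}

\proof
Identify $\V\otimes L^2(d\phi)$ with sheet $0$, and let $P$ be the projection onto it. By (\ref{unfold}), $E_a^*\Psi'\to\Psi'$ in the sense of Definition \ref{conv}. Theorem \ref{fluid} then shows that $E_ae^{-itH_a}E_a^*\Psi'$ tends weakly to $Pe^{-itH}\Psi'$, while its norm tends to $\|\Psi'\|$.

Take a normalized $\Psi$ as in Theorem \ref{law}. As $T\to\infty$, we have $\|(1-P)\Psi(-T)\|\to0$ and
$$\|P\Psi(T)\|^2\to\int r\,|\Phi|^2\,dp\,dk<1 .$$
For large $T$, the choice $\Psi'=P\Psi(-T)$, $t=2T$ thus gives $\|Pe^{-itH}\Psi'\|<\|\Psi'\|$. This excludes convergence in norm.
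\qed

\section{Discussion}

The note \cite{CVZ3} left open whether sLQC has a Wilsonian continuum limit. With the scalar clock used there, it does. The limit is the WDW theory for every ordering in the class (\ref{class}), and no other coarse graining that controls $p_\phi$ and the volume can change this. The result agrees with \cite{ACS}. The bounce recedes to a scalar time of order $\ln(1/\lambda)$, so the convergence cannot be uniform.

A fluid clock reaches the bounce in a time that stays finite as $\lambda\to0$, and the same logarithm appears as a displacement of the scalar field. Once this displacement is subtracted, there is a unitary limit with continuous volume in which every state of positive energy re-expands. For dust and radiation, the lattice theory approaches this limit uniformly over the entire history of the universe. The lack of uniformity found in \cite{ACS} is thus a property of the clock, and it does not prevent LQC from having a continuum limit.

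These results have definite limits. Convergence in norm controls probabilities and bounded observables, but not by itself the expectation value of the volume. The bound in Corollary \ref{nosing} depends on the state, and the universal upper bound on the density is lost in the continuum. We have not treated unbounded scalar potentials, spatial curvature, anisotropies, or regularizations that couple more distant lattice sites. Unbounded potentials are of particular interest, since the divergent displacement of $\phi$ then carries the field to arbitrarily large potential energy.

\end{document}
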